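\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Csep}{\mathcal{C}^{\mathrm{sep}}}
\newcommand{\Cprim}{\mathcal{C}^{\mathrm{prim}}}
\newcommand{\rose}{\mathbf{R}}
\newcommand{\free}{\mathbf{F}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Four words and the separability complex]{Four words and the nonhyperbolicity of \\ the separability complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Eastham's theorem that the separability complex of the rose is not Gromov hyperbolic. We write down four words and check, by counting subwords, that they violate the four-point inequality. The same words show that, for any finite regular cover of the rose, each component of the separability complex is unbounded and nonhyperbolic. They also apply to the Cayley graphs of $\free_n$ with respect to the separable elements and the primitive elements.
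\end{abstract}

\maketitle

\section{Introduction}

Let $\free_n=\pi_1(\rose_n)$ be the fundamental group of the rose with $n\geq 2$ petals. Let $\Csep$ be the set of \emph{separable} elements of $\free_n$, meaning those that lie in a proper free factor, and let $\Cprim\subset\Csep$ be the set of primitive elements.

Several authors have studied whether the homology of a finite cover of a graph or surface is generated by lifts of curves of a prescribed type (see \cite{FH}, \cite{MP}, \cite{BPS}). In this vein, Eastham \cite{Eas} asked whether $\Csep\cap\pi_1(\Gamma)$ generates $\pi_1(\Gamma)$ for each finite regular cover $\Gamma\to\rose_n$. She introduced a graph $\SC(\Gamma)$, the \emph{separability complex}, which is connected exactly when the answer for $\Gamma$ is yes. Her two theorems about its geometry say that its components are unbounded and that $\SC(\rose_n)$ is not hyperbolic. We prove both at once, and obtain the second for every cover.

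\begin{thm}\label{thm:main}
For each finite regular cover $\Gamma\to\rose_n$, all components of $\SC(\Gamma)$ are unbounded and nonhyperbolic. In particular, the connected graph $\SC(\rose_n)$ is not hyperbolic.
\end{thm}

\noindent The proof applies unchanged to two Cayley graphs. For these, unboundedness is due to Bardakov, Shpilrain, and Tolstykh \cite{BST}, and nonhyperbolicity to Eastham.

\begin{thm}\label{thm:cayley}
Both $\Cay(\free_n,\Csep)$ and $\Cay(\free_n,\Cprim)$ are unbounded and nonhyperbolic.
\end{thm}

Eastham constructs fat geodesic triangles. She certifies their sides using Whitehead's algorithm and disk and annular diagrams, with separate computations for $n=2$, $n=3$, and $n>3$. A much shorter proof, and the closest to ours, is due to Chu, Domat, Gao, Prasanna, and Wright \cite{CDGPW}. They homogenize a family of counting quasimorphisms and show, by Whitehead's cut vertex lemma, that the results vanish on $\Csep$. A criterion adapted from \cite{BGKM} then gives quasi-isometric embeddings of $\Z^m$ in $\Cay(\free_n,\Csep)$ and in $\SC(\rose_n)$. Nonhyperbolicity follows from the absence of quasi-flats in hyperbolic spaces, a consequence of the Morse lemma. Their method could also be applied to covers.

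We count subwords as well, but we choose them so that the count contradicts the definition of hyperbolicity directly. The subwords have the form $u_j=za^jz^{-1}$. Their shape prevents them from overlapping, so the count changes by at most $5$ per edge along a path, up to a bounded total error. On the other hand, the single edge
\[
u_j\,a\,u_j\ \longrightarrow\ u_ju_j=u_{2j}
\]
destroys two of these subwords and creates a third, and so changes the count by $3$. Making this move $k$ times for each of two values of $j$ gives a quadrilateral whose sides have length at most $k$ and whose diagonals have length at least $(3k+3k)/5-O(1)$. Since $6>5$, the four-point inequality fails. The argument needs no diagrams, homogenization, quasi-flats, or Morse lemma. Of Whitehead's lemma it needs only a weak form, which we prove.

Several ingredients are borrowed. Signed subword counts go back to Rhemtulla \cite{Rhe} and Brooks \cite{Bro}, and sorting the count by an exponent follows Rolli \cite{Rol}. It is standard that a word cannot overlap its inverse, and that counts of non-overlapping words are additive up to an error of $3$; see, for example, \cite{Heu}. Forbidden subwords were used to study $\Cprim$ in \cite{BST}, and Brandenbursky and Marcinkowski \cite{BM} combined them with Brooks's counts. Our contribution is the choice of the words $u_j$ and the resulting four-point argument.

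\subsection*{Outline}
Section~\ref{sec:background} fixes conventions and produces the word $z$. Section~\ref{sec:complex} recalls the separability complex and describes its paths. Section~\ref{sec:nonhyp} proves Theorems~\ref{thm:main} and~\ref{thm:cayley}.

\section{Background}\label{sec:background}

\subsection{Words and graphs}
Fix a basis $x_1,\dots,x_n$ of $\free_n$. A \emph{letter} is one of the $x_i^{\pm1}$, and we identify elements of $\free_n$ with reduced words. Every reduced word can be written without cancellation as $trt^{-1}$ with $r$ cyclically reduced. The conjugacy class of the word determines $r$ up to cyclic permutation. A \emph{copy} of one word in another is an occurrence as a subword at a specified position.

All edges of a graph have length one. A connected graph is \emph{hyperbolic} if there is $\delta\geq0$ such that any four points satisfy Gromov's inequality
\begin{equation}\label{eq:fourpoint}
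d(A,C)+d(B,D)\leq\max\{d(A,B)+d(C,D),\ d(A,D)+d(B,C)\}+2\delta.
\end{equation}
For geodesic spaces, this is equivalent to the requirement that geodesic triangles be uniformly thin \cite[Proposition III.H.1.22]{BH}.

\subsection{A forbidden subword for separable words}
Fix a reduced word $z$ that begins and ends with $x_2$ and contains every reduced word of length two. To build one, list the reduced words of length two, add $x_2$ at each end of the list, and put between consecutive entries a letter that cancels with neither. This is possible because there are at least four letters.

The next lemma is a weak form of the cut vertex lemma of Whitehead and Stallings \cite{Whi,Sta}. We include a direct proof, in the spirit of Dicks's argument with trees \cite{Dic}. See \cite{HW} for a proof by folding.

\begin{lemma}\label{lemma:forbidden}
No cyclically reduced separable word contains $z$.
\end{lemma}

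\begin{proof}
Let $w$ be cyclically reduced and separable. Choose a basis $Y$ of $\free_n$ and $y\in Y$ with $w\in\langle Y\setminus\{y\}\rangle$. Color an element of $\free_n$ \emph{red} if its reduced $Y$-spelling begins with $y$, and \emph{blue} otherwise. If $h$ is conjugate to a power of $w$, its reduced $Y$-spelling is $trt^{-1}$ with no $y^{\pm1}$ in $r$. Hence $h$ and $h^{-1}$ have the same color.

Multiplying $g$ on the right by a letter $x$ can change its color only if the $Y$-spelling of $g$ is no longer than that of $x$, and there are finitely many such $g$. So, returning to the basis $x_1,\dots,x_n$, there is $L\geq1$ such that the color of a reduced word of length at least $L$ depends only on its first $L$ letters. Call such words \emph{long}. Large powers of $y$ and of $y^{-1}$ give long words of both colors.

Choose a long red word and a long blue word whose common prefix $v$ is as long as possible; its length is less than $L$. The two words begin with $vp$ and $vq$, respectively, for distinct letters $p$ and $q$. By maximality, all long words beginning with $vp$ are red, and all long words beginning with $vq$ are blue.

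If $w$ contains $z$, then it contains $q^{-1}p$, so some cyclic permutation $w_0$ of $w$ begins with $p$ and ends with $q^{-1}$. The word $h=vw_0^Lv^{-1}$ is then reduced and long. It begins with $vp$, and its inverse begins with $vq$. Thus $h$ is red and $h^{-1}$ is blue, a contradiction.
\end{proof}

\section{The separability complex}\label{sec:complex}

We treat all the graphs in Theorems~\ref{thm:main} and~\ref{thm:cayley} together. Call a set $S\subset\Csep$ \emph{admissible} if it is closed under conjugation and inversion and contains a positive power of $x_1$. The sets $\Csep$ and $\Cprim$ are admissible. So is $\Csep\cap\pi_1(\Gamma)$ for a finite regular cover $\Gamma$, because $\pi_1(\Gamma)$ is normal of finite index in $\free_n$.

\begin{definition}
For admissible $S$, the graph $\Cay(\free_n,S)$ has vertex set $\free_n$, with $g$ joined to $gs$ for all $g\in\free_n$ and $s\in S$. The graph $Q(S)$ has the conjugacy classes of $\free_n$ as vertices, with $[g]$ joined to $[gs]$ for all such $g$ and $s$. The \emph{separability complex} $\SC(\Gamma)$ is the subgraph of $Q(\Csep\cap\pi_1(\Gamma))$ spanned by the classes contained in $\pi_1(\Gamma)$.
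\end{definition}

\noindent This is the definition in \cite{Eas} apart from labels, orientations, loops, and multiple edges, none of which affects distances between vertices. No edge of $Q(\Csep\cap\pi_1(\Gamma))$ leaves $\SC(\Gamma)$, so $\SC(\Gamma)$ is a union of components of that graph.

From now on, fix an admissible $S$, and let $\mathcal G$ be either $\Cay(\free_n,S)$ or $Q(S)$. Write $d(g,h)$ for the distance between the vertices of $\mathcal G$ represented by $g,h\in\free_n$.

\begin{lemma}\label{lemma:paths}
Let $g,h\in\free_n$.
\begin{enumerate}
\item If $s\in S$, then $d(gsh,gh)\leq1$.
\item If $d(g,h)=m<\infty$, then $h=c\,g\,s_1\cdots s_m\,c^{-1}$ for some $c\in\free_n$ and $s_i\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $gsh=gh\cdot h^{-1}sh$. Statement (2) holds in the Cayley graph with $c=1$. In $Q(S)$, conjugation invariance of $S$ shows that the neighbors of $[f]$ are the classes $[fs]$ with $s\in S$, whichever representative $f$ is used. So a path of length $m$ from $[g]$ ends at some $[gs_1\cdots s_m]$.
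\end{proof}

\section{Nonhyperbolicity of the separability complex}\label{sec:nonhyp}

Fix a positive power $a$ of $x_1$ that lies in $S$. For $\SC(\rose_n)$ and the two Cayley graphs, one can take $a=x_1$. The proof has three steps.

\begin{enumerate}[wide, labelindent=0pt]
\item[{\bf Step 1:}] We check that copies of the words $za^jz^{-1}$ never overlap.
\item[{\bf Step 2:}] We count these copies to bound distances from below.
\item[{\bf Step 3:}] We apply the bound to four explicit words.
\end{enumerate}

\subsection{Step 1: Markers}
The \emph{markers} are the reduced words
\[
u_j=za^jz^{-1},\qquad j\in\Z\setminus\{0\}.
\]
Note that $u_j^{-1}=u_{-j}$ and $u_j^2=u_{2j}$ in $\free_n$.

\begin{lemma}\label{lemma:disjoint}
In a reduced word, distinct copies of markers are disjoint.
\end{lemma}

\begin{proof}
A copy of $z$ cannot meet a copy of $z^{-1}$. Their common part would be a suffix of one and a prefix of the other, and hence a nonempty reduced word equal to its own inverse.

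Now suppose a copy of $u_j$ begins within a copy of $u_i$. The initial $z$ of $u_j$ misses the final $z^{-1}$ of $u_i$, so it lies in the prefix $za^i$ of $u_i$. Its last letter $x_2$ does not occur in $a^i$, so it must be the initial $z$ of $u_i$. Both $a^i$ and $a^j$ are then the maximal run of letters $x_1^{\pm1}$ following this $z$, and the two copies coincide.
\end{proof}

\subsection{Step 2: A lower bound for distance}
Let $e_1,e_2,\dots$ be the standard basis of $\bigoplus_{j\geq1}\Z$, and let $\norm{\cdot}$ be the $\ell^1$-norm. Let $N_j(g)$ be the number of copies of $u_j$ in the reduced word $g$, and put
\[
\Phi(g)=\sum_{j\geq1}\big(N_j(g)-N_{-j}(g)\big)\,e_j.
\]
Each copy of a marker contributes a vector of norm one, and $\Phi(g^{-1})=-\Phi(g)$.

\begin{lemma}\label{lemma:count}
For all $g,h\in\free_n$ and $s\in\Csep$:
\begin{enumerate}
\item $\norm{\Phi(gh)-\Phi(g)-\Phi(h)}\leq3$;
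\item $\norm{\Phi(s)}\leq2$;
\item $\norm{\Phi(h)-\Phi(g)}\leq5\,d(g,h)+6$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:disjoint}, cutting a reduced word in two breaks at most one copy of a marker. Therefore
\begin{equation}\label{eq:cut}
\norm{\Phi(vw)-\Phi(v)-\Phi(w)}\leq1\quad\text{whenever $vw$ is reduced as written.}
\end{equation}

For (1), write $g=vt$, $h=t^{-1}w$, and $gh=vw$, all reduced as written. Apply \eqref{eq:cut} to each of these three words. The terms $\Phi(v)$, $\Phi(w)$, and $\Phi(t)$ cancel.

For (2), write $s=trt^{-1}$ without cancellation, with $r$ cyclically reduced. Then $r$ is separable and every marker contains $z$, so $\Phi(r)=0$ by Lemma~\ref{lemma:forbidden}. Two applications of \eqref{eq:cut} put $\Phi(s)$ within $2$ of $\Phi(t)+\Phi(r)+\Phi(t^{-1})=0$.

For (3), we may assume that $m=d(g,h)$ is finite. Lemma~\ref{lemma:paths} writes $h=c\,g\,s_1\cdots s_m\,c^{-1}$ as a product of $m+3$ factors. Since $\Phi(c)+\Phi(c^{-1})=0$, parts (1) and (2) give
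\[
\norm{\Phi(h)-\Phi(g)}\leq3(m+2)+2m=5m+6.\qedhere
\]
\end{proof}

\subsection{Step 3: Four words}
For $j\geq1$, let $b_j=u_ja$. Any word $b_{j_1}\cdots b_{j_m}$ is reduced as written. It contains no copies of markers besides the $m$ visible ones, since by Lemma~\ref{lemma:disjoint} any other would lie inside a copy of $a$. Hence
\begin{equation}\label{eq:value}
\Phi(b_{j_1}\cdots b_{j_m})=e_{j_1}+\dots+e_{j_m}.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cayley}]
It suffices to show that, for each $g\in\free_n$, the component of $\mathcal G$ containing the vertex represented by $g$ is unbounded and nonhyperbolic. For $k\geq1$, let
\[
A=g\,b_2^{k}\,b_6^{k},\qquad
B=g\,b_1^{2k}\,b_6^{k},\qquad
C=g\,b_1^{2k}\,b_3^{2k},\qquad
D=g\,b_2^{k}\,b_3^{2k}.
\]
All four lie in this component, because $b_j=(zaz^{-1})^ja$ is a product of elements of $S$.

Deleting the middle $a$ from $b_j^2=u_j\,a\,u_j\,a$ leaves $u_{2j}a=b_{2j}$. Consecutive words in the cycle $A,B,C,D$ differ by $k$ such deletions, so Lemma~\ref{lemma:paths}(1) gives
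\[
d(A,B),\ d(B,C),\ d(C,D),\ d(D,A)\ \leq\ k.
\]

By \eqref{eq:value} and Lemma~\ref{lemma:count}(1), the differences $\Phi(C)-\Phi(A)$ and $\Phi(B)-\Phi(D)$ are within $6$ of
\[
k(2e_1-e_2)+k(2e_3-e_6)\qquad\text{and}\qquad k(2e_1-e_2)-k(2e_3-e_6),
\]
respectively. Both of these vectors have norm $6k$, so Lemma~\ref{lemma:count}(3) gives
\[
d(A,C),\ d(B,D)\ \geq\ \frac{6k-12}{5}.
\]
As $k$ is arbitrary, the component is unbounded. If it satisfied \eqref{eq:fourpoint}, we would have $\frac25(6k-12)\leq2k+2\delta$, that is, $k\leq5\delta+12$, for every $k$. So it is not hyperbolic.
\end{proof}

\begin{remark}
The same count recovers the quasi-flats of \cite{CDGPW} in these graphs. Following \cite{BGKM,CDGPW}, send $(k_1,\dots,k_m)\in\Z^m$ to $g\,b_1^{k_1}\cdots b_m^{k_m}$. By Lemma~\ref{lemma:paths}(1), this map is $(m+1)$-Lipschitz for the $\ell^1$-metric. By \eqref{eq:value}, the identity $\Phi(h^{-1})=-\Phi(h)$, and Lemma~\ref{lemma:count}(1), the value of $\Phi$ on this word is within $3m$ of $\Phi(g)+\sum_jk_je_j$. Lemma~\ref{lemma:count}(3) then shows that the map is a quasi-isometric embedding.
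\end{remark}

\end{document}
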